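\documentclass[12pt,tbtags,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\HK}{\mathcal{K}}
\newcommand{\HE}{\mathcal{E}}
\newcommand{\HD}{\mathcal{D}}
\newcommand{\HN}{\mathcal{N}}
\newcommand{\HP}{\mathcal{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[$2m$-isometric shifts on de Branges-Rovnyak spaces]{An elementary proof of the Luo-Gu-Richter theorem on $2m$-isometric shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
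Luo, Gu, and Richter used higher order local Dirichlet integrals to describe the de Branges-Rovnyak spaces $\mathcal{H}(B)$ on which the shift is a $2m$-isometry with finite rank defect operator. We give a short proof of their theorem, including its statements about the space, the rank of the defect, the characteristic polynomial, and the mate of $B$. One ideal of polynomials and the binomial formula determine the norm of every polynomial. The contractivity of the backward shift then shows that the polynomials are dense. No structure theory of $m$-isometries or of finite rank de Branges-Rovnyak spaces is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $\D$ for the open unit disc, $\T$ for its boundary, and $\HP=\C[z]$ for the polynomials. Throughout, $B=(b_1,\dots,b_N)$ is a row of analytic functions on $\D$ with $|B|^2=\sum_i|b_i|^2\le 1$ and $B(0)=0$. The de Branges-Rovnyak space $\HH(B)$ is the Hilbert space of analytic functions whose reproducing kernel is
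$$K^B_\lambda(z)=\frac{1-B(z)B(\lambda)^*}{1-z\overline{\lambda}}.$$
An outer function $a$ with $a(0)>0$ and $|a|^2+|B|^2=1$ a.e.\ on $\T$ is unique if it exists, and it is called the \emph{mate} of $B$.

We assume that the shift $T=(M_z,\HH(B))$ is bounded. We put $\Delta=T^*T-I$, and we let $\HN=[\ran\Delta]_{T^*}$ be the closed $T^*$-invariant subspace generated by $\ran\Delta$. As in \cite{AS95}, $T$ is called an \emph{$M$-isometry} if
$$\beta_M(T)=\sum_{s=0}^M(-1)^{M-s}\binom{M}{s}T^{*s}T^s=0,$$
and a \emph{strict} one if in addition $\beta_{M-1}(T)\ne0$.

The link between these notions and the local Dirichlet integral of Richter and Sundberg \cite{RS91} was found by Sarason \cite{Sa97}, who identified the local Dirichlet spaces as de Branges-Rovnyak spaces. Converse results were obtained in \cite{CGR10,CR13}. These spaces carry $2$-isometric shifts. In order to treat higher order isometries, Luo, Gu, and Richter \cite{LGR} introduced, for $w\in\T$ and $m\in\N$, the space
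$$\HD^m_w=\HP+(z-w)^mH^2.$$
A rational function in $H^2$ has no pole on $\T$. Hence each $F\in\HD_w^m$ has exactly one representation $F=r+(z-w)^mg$ with $r\in\HP$, $\deg r<m$, and $g\in H^2$. The \emph{local Dirichlet integral of order $m$} is $D_w^m(F)=\|g\|^2_{H^2}$, and $D_w^m(F)=\infty$ if $F\notin\HD_w^m$.

Our purpose is to give a short proof of their main result, \cite[Theorem 1.5]{LGR}.

\begin{theorem}[Luo, Gu, Richter]\label{main}
Suppose that $B(0)=0$, that $T=(M_z,\HH(B))$ is bounded, and that $\rank\Delta<\infty$. Let $m\in\N$.

\textup{(a)} $T$ is a $2m$-isometry if and only if there exist points $w_1,\dots,w_k\in\T$, integers $1\le n_j\le m_j\le m$, and polynomials $p_{ij}$ of degree $<m_j$ \textup{(}$1\le j\le k$, $1\le i\le n_j$\textup{)} such that
\begin{equation}\label{norm}
\|f\|^2_{\HH(B)}=\|f\|^2_{H^2}+\sum_{j=1}^k\sum_{i=1}^{n_j}D^{m_j}_{w_j}(p_{ij}f)
\end{equation}
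for all $f\in\HH(B)$.

\textup{(b)} In that case the parameters can be chosen so that $\sum_j n_j=\rank\Delta$ and
\begin{equation}\label{reduced}
\text{the $w_j$ are distinct, and for each $j$ some $p_{ij}(w_j)$ is nonzero.}
\end{equation}

\textup{(c)} Assume \eqref{norm} and \eqref{reduced}, and put $p(z)=\prod_{j=1}^k(z-w_j)^{m_j}$. Then $\HH(B)=\bigcap_{j=1}^k\HD_{w_j}^{m_j}$ with equivalent norms, and $p$ is the characteristic polynomial of $A=P_\HN T|\HN$. The mate of $B$ is $a=p/q$, where $q$ is the unique polynomial of degree $\le\sum_jm_j$ without zeros in $\overline{\D}$ such that $p(0)/q(0)>0$ and
\begin{equation}\label{q}
|q(z)|^2=|p(z)|^2+\sum_{j=1}^k\left|\frac{p(z)}{(z-w_j)^{m_j}}\right|^2\sum_{i=1}^{n_j}|p_{ij}(z)|^2,\qquad z\in\T.
\end{equation}
\end{theorem}

The squared norm on the intersection is $\|f\|_{H^2}^2+\sum_jD_{w_j}^{m_j}(f)$. We allow $k=0$, in which case $p=1$ and the intersection is $H^2$. The distinctness of the $w_j$ is tacit in \cite[Theorem 1.5]{LGR} and explicit in \cite[Theorem 10.5]{LGR}. The proof also recovers the fact that, under these hypotheses, every $(2m+1)$-isometry is a $2m$-isometry.

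In \cite{LGR} Theorem \ref{main} comes at the end of a general theory. Its proof there uses a Wold-type decomposition, a model for expansive operators, a criterion for the rationality of $B$, a formula for the mate of a rational $B$, and a separate treatment of the rank one case. It also uses a family of new norms on $\HN$, to which the classification of $M$-isometric matrices by Agler, Helton, and Stankus \cite{AHS98} is applied. Finally, it needs two theorems of Aleman and Malman \cite{AM19}: an integral formula for the norm of $\HH(B)$, and the density of the polynomials. Subsequent work includes a model for the rank one case by iterated extensions \cite{GL23}, a description of these spaces by tuples of distributions \cite{LR25}, and a norm formula for finite rank spaces in terms of a matrix outer function \cite{GRS26}. These papers draw on \cite{LGR} or \cite{AM19}, and we know of no earlier proof of Theorem \ref{main} other than the original one.

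Our proof uses none of the results just listed. It rests on two observations. The first is that the polynomials $f$ with $\Delta(z^nf)=0$ for all $n\ge0$ form a nonzero ideal $p\HP$, and that modulo this ideal the sequences $\Delta^{1/2}(z^nf)$ can be read off from the binomial formula. This produces the parameters, and \eqref{norm} follows for polynomials by induction on the degree. The second is that, once this is known, the closure of the polynomials contains $pH^2$, and hence $p\HH(B)$. A power of the backward shift maps $p\HH(B)$ onto a dense set, so the polynomials are dense.

Several ingredients are borrowed. Viewing $\|T^nf\|^2$ as a polynomial in $n$ goes back to Agler and Stankus \cite{AS95}. Jab{\l}o\'nski, Jung, and Stochel \cite{JJS20} used this viewpoint to study the orthogonality of generalized eigenvectors, and Section \ref{SecDefect} is in that spirit. Three short computations are adapted from \cite{LGR}: Lemma \ref{shift} is their Lemma 9.3, formula \eqref{pij} appears in the proof of their Lemma 10.3, and the splitting of the kernel that identifies the mate appears in the proof of their Theorem 7.2. We prove all of these below. For rational scalar symbols, decompositions of the form $\HP+pH^2$ are known from \cite{CR13}.

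Section \ref{SecPrelim} collects the elementary facts that we need. The two observations are carried out in Sections \ref{SecDefect} and \ref{SecDensity}, and Section \ref{SecProof} combines them to prove Theorem \ref{main}. In Section \ref{SecScalar}, which is not needed for that proof, we deduce the scalar result \cite[Theorem 1.1]{LGR}.

\section{Preliminaries}\label{SecPrelim}

We take two basic properties of $\HH(B)$ for granted, see e.g.\ \cite{BB14}: it is contractively contained in $H^2$, and the backward shift $Lf=(f-f(0))/z$ is a contraction on it. Since $LT=I$, it follows that $\Delta\ge0$. Since $K_0^B=1$ and $T$ is bounded, we have $\HP\subseteq\HH(B)$ and
\begin{equation}\label{constants}
\|c+zf\|^2_{\HH(B)}=|c|^2+\|zf\|^2_{\HH(B)},\qquad c\in\C,\ f\in\HH(B).
\end{equation}
We also use the Fej\'er-Riesz theorem \cite{RN90}: a nonzero trigonometric polynomial of degree $\le d$ that is nonnegative on $\T$ equals $|q|^2$ for a polynomial $q$ of degree $\le d$ without zeros in $\D$, and $q$ is unique up to a unimodular constant.

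\begin{lemma}\label{denserange}
If $w\in\T$, then $I-wL$ has dense range in $\HH(B)$.
\end{lemma}

\begin{proof}
If $g\perp\ran(I-wL)$, then $\la wLg,g\ra=\|g\|^2$, and hence $\|g-wLg\|^2=\|Lg\|^2-\|g\|^2\le0$. Thus $g=wLg$, so all Taylor coefficients of $g$ have the same modulus. Since $g\in H^2$, we get $g=0$.
\end{proof}

If $F=r+(z-w)^mg$ with $r\in\HP$ and $g\in H^2$, then $r$ is determined by $F$ modulo $(z-w)^m\HP$. Let $\rho_w^m(F)$ be the coefficient of $(z-w)^{m-1}$ in the expansion of $r$ in powers of $z-w$. This is a linear functional on $\HD_w^m$ that vanishes on $(z-w)^mH^2$. Note that $\HD_w^m$ is invariant under multiplication by polynomials.

\begin{lemma}\label{shift}
If $F\in\HD_w^m$, then $D_w^m(zF)=D_w^m(F)+|\rho_w^m(F)|^2$.
\end{lemma}

\begin{proof}
Write $F=r+(z-w)^mg$ with $\deg r<m$. Then $c=\rho_w^m(F)$ is the coefficient of $z^{m-1}$ in $r$, so $r_1=zr-c(z-w)^m$ has degree $<m$. Now $zF=r_1+(z-w)^m(c+zg)$ and $\|c+zg\|^2_{H^2}=|c|^2+\|g\|^2_{H^2}$.
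\end{proof}

A sequence indexed by $n\ge0$ is a polynomial in $n$ of degree $<M$ exactly when its $M$-th difference vanishes. The sequence $\|T^nf\|^2$ has first difference $\|\Delta^{1/2}T^nf\|^2$ and $M$-th difference $\la\beta_M(T)T^nf,T^nf\ra$. Hence for $M\ge2$
\begin{equation}\label{growth}
\begin{gathered}
\text{$T$ is an $M$-isometry if and only if, for every $f\in\HH(B)$,}\\
\text{$\|\Delta^{1/2}T^nf\|^2$ is a polynomial in $n$ of degree $<M-1$.}
\end{gathered}
\end{equation}
We will compute such sequences with the binomial formula
\begin{equation}\label{binomial}
z^n=w^n\sum_{s\ge0}\binom{n}{s}\overline{w}^{\,s}(z-w)^s,\qquad w\in\T,
\end{equation}
in which $\binom ns$ is a polynomial in $n$ of degree $s$.

\begin{lemma}\label{exponential}
Let $R,S$ be polynomials and $\zeta\in\C\setminus\{1\}$. If $S(n)=\zeta^nR(n)$ for all integers $n\ge0$, then $S=0$.
\end{lemma}

\begin{proof}
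Otherwise $S(n)\ne0$ for large $n$. Letting $n\to\infty$ in $S(n+1)/S(n)=\zeta R(n+1)/R(n)$ then gives $\zeta=1$.
\end{proof}

\section{Expansive $m$-isometries, the defect operator}\label{SecDefect}

The next theorem is pure linear algebra. It will be applied to $X=\Delta^{1/2}|\HP$. From now on we abbreviate $\rho_j=\rho_{w_j}^{m_j}$.

\begin{theorem}\label{defect}
Let $X$ be a linear map of $\HP$ onto a finite dimensional Hilbert space $\HE$. Suppose that for each $f\in\HP$ the sequence $\|X(z^nf)\|^2$ is a polynomial in $n$ of degree $<2m$.

Then there are parameters $w_j\in\T$, $1\le n_j\le m_j\le m$, and $p_{ij}\in\HP$ with $\deg p_{ij}<m_j$, which satisfy \eqref{reduced}, $\sum_jn_j=\dim\HE$, and
\begin{equation}\label{Xformula}
\|Xf\|^2=\sum_{j=1}^k\sum_{i=1}^{n_j}|\rho_j(p_{ij}f)|^2,\qquad f\in\HP.
\end{equation}
\end{theorem}

\begin{proof}
Consider the ideal
$$J=\{f\in\HP: X(z^nf)=0\text{ for all }n\ge0\}.$$
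A polynomial of degree $<2m$ with $2m$ zeros vanishes, so the conditions with $0\le n<2m$ already define $J$. Thus $J$ has finite codimension, and $J=p\HP$ for some $p=\prod_{j=1}^k(z-w_j)^{m_j}$ with distinct $w_j\in\C$ and $m_j\ge1$. Put
$$u_j=\frac{p}{(z-w_j)^{m_j}},\qquad h_j=\frac{p}{z-w_j}=(z-w_j)^{m_j-1}u_j.$$
Since $(z^n-w_j^n)h_j\in J$, we have $X(z^nh_j)=w_j^nXh_j$. Since $h_j\notin J$, this forces $Xh_j\ne0$. So $|w_j|^{2n}\|Xh_j\|^2$ is a nonzero polynomial in $n$, and $|w_j|=1$ by Lemma \ref{exponential}. Now \eqref{binomial} gives
\begin{equation}\label{orbit}
X(z^nf)=w_j^n\sum_{s=0}^{m_j-1}\binom ns\overline{w}_j^{\,s}X\big((z-w_j)^sf\big),\qquad f\in u_j\HP.
\end{equation}

We draw two conclusions from \eqref{orbit}. First, for $f=u_j$ the sum is an $\HE$-valued polynomial in $n$ of degree exactly $m_j-1$, because $Xh_j\ne0$. Its squared norm has degree $2m_j-2$, and hence $m_j\le m$. Second, let $f\in u_j\HP$ and $g\in u_l\HP$ with $j\ne l$. Then $\la X(z^nf),X(z^ng)\ra$ equals $(w_j\overline{w}_l)^n$ times a polynomial in $n$. By polarization it is itself a polynomial in $n$, so it vanishes by Lemma \ref{exponential}. Taking $n=0$ we see that the spaces $\HE_j=X(u_j\HP)$ are mutually orthogonal.

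By computing greatest common divisors we obtain
\begin{equation}\label{bezout}
p\HP+\sum_{l}u_l\HP=\HP,\qquad p\HP+\sum_{l\ne j}u_l\HP=(z-w_j)^{m_j}\HP.
\end{equation}
The first identity shows that $\HE=\bigoplus_j\HE_j$. Let $n_j=\dim\HE_j$. Then $1\le n_j\le m_j$, since $0\ne Xh_j\in\HE_j$ and $p\HP$ has codimension $m_j$ in $u_j\HP$. Choose an orthonormal basis $e_{1j},\dots,e_{n_jj}$ of $\HE_j$ and set
\begin{equation}\label{pij}
p_{ij}=\sum_{s=0}^{m_j-1}\big\la X\big((z-w_j)^s\big),e_{ij}\big\ra\,(z-w_j)^{m_j-1-s}.
\end{equation}
Then $\la Xf,e_{ij}\ra=\rho_j(p_{ij}f)$ for all $f\in\HP$. Indeed, for $f=(z-w_j)^s$ this holds by \eqref{pij} if $s<m_j$. If $s\ge m_j$, then both sides vanish, the left one by the second identity in \eqref{bezout}. Parseval's identity now gives \eqref{Xformula}. Finally, $\la Xh_j,e_{ij}\ra=\rho_j(p_{ij}h_j)=p_{ij}(w_j)u_j(w_j)$ is nonzero for some $i$, and this proves \eqref{reduced}.
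\end{proof}

\section{Intersections of local Dirichlet spaces}\label{SecDensity}

In this section we fix parameters as in Theorem \ref{main}(a) that satisfy \eqref{reduced}, and we define $p$ and $u_j$ from them as above. We write $\HD=\bigcap_j\HD_{w_j}^{m_j}$, and we let $Q(f)$ denote the right hand side of \eqref{norm}. On $\HD$ the expression $Q^{1/2}$ is finite, and it is the norm of an inner product. By \eqref{reduced} the right hand side of \eqref{q} is strictly positive on $\T$. Hence the Fej\'er-Riesz theorem shows that the polynomial $q$ of Theorem \ref{main}(c) exists and is unique.

\begin{lemma}\label{space}
We have $\HD=\HP+pH^2$ and
\begin{equation}\label{Qp}
Q(pg)=\|qg\|^2_{H^2},\qquad g\in H^2.
\end{equation}
With the norm $Q^{1/2}$ the space $\HD$ is complete, and $\HP$ is dense in it. This norm is equivalent to the norm of the intersection.
\end{lemma}

\begin{proof}
Clearly $\HP+pH^2\subseteq\HD$. If $f\in\HD$, then $pf$ and all $u_jf$ lie in $\HP+pH^2$, and by the first identity in \eqref{bezout} so does $f$. Formula \eqref{Qp} follows from \eqref{q} and $D_{w_j}^{m_j}(p_{ij}pg)=\|p_{ij}u_jg\|^2_{H^2}$.

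Since $|q|$ is bounded above and below on $\T$, \eqref{Qp} shows that $pH^2$ is complete and that $p\HP$ is dense in it. As $\HD$ is the sum of $pH^2$ and a finite dimensional space of polynomials, $\HD$ is complete and $\HP$ is dense in $\HD$. The norm of the intersection is the special case $n_j=1$, $p_{1j}=1$ of $Q^{1/2}$. Thus both norms are complete and dominate the $H^2$-norm, and they are equivalent by the closed graph theorem.
\end{proof}

\begin{lemma}\label{density}
If \eqref{norm} holds for all $f\in\HP$, then $\HH(B)=\HD$, and \eqref{norm} holds for all $f\in\HH(B)$. In particular, $\HP$ is dense in $\HH(B)$.
\end{lemma}

\begin{proof}
Let $\HK$ be the closure of $\HP$ in $\HH(B)$. The spaces $\HK$ and $(\HD,Q^{1/2})$ are completions of $\HP$ in the same norm, and both are continuously contained in $H^2$. So they coincide, with equal norms. In particular, $p\HH(B)\subseteq pH^2\subseteq\HK$. Moreover $L\HK\subseteq\HK$, because $L\HP\subseteq\HP$. If $d=\deg p$, then $LT=I$ gives
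$$L^dp(T)=\prod_{j=1}^k(I-w_jL)^{m_j}.$$
The operator on the left maps $\HH(B)$ into $\HK$, and the one on the right has dense range by Lemma \ref{denserange}. Hence $\HK=\HH(B)$.
\end{proof}

\section{Expansive $2m$-isometries, $\rank\Delta<\infty$}\label{SecProof}

\begin{proof}[Proof of Theorem \ref{main}, parts \textup{(a)} and \textup{(b)}]
Assume first that \eqref{norm} holds, and let $f\in\HH(B)$. Then $p_{ij}f\in\HD_{w_j}^{m_j}$, and Lemma \ref{shift} gives
\begin{equation}\label{Delta}
\|\Delta^{1/2}f\|^2_{\HH(B)}=\sum_{j=1}^k\sum_{i=1}^{n_j}|\rho_j(p_{ij}f)|^2.
\end{equation}
By \eqref{binomial}, $\rho_j(z^np_{ij}f)$ is $w_j^n$ times a polynomial in $n$ of degree $<m_j$. Thus $\|\Delta^{1/2}T^nf\|^2$ is a polynomial in $n$ of degree $\le2m-2$, and $T$ is a $2m$-isometry by \eqref{growth}.

Conversely, let $T$ be a $2m$-isometry, or merely a $(2m+1)$-isometry. By \eqref{growth} we may apply Theorem \ref{defect} to $X=\Delta^{1/2}|\HP$ and $\HE=\Delta^{1/2}\HP$. With the resulting parameters put $E(f)=\|f\|^2_{\HH(B)}-Q(f)$ for $f\in\HP$. Then for $c\in\C$
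$$E(c+zf)=E(zf)=E(f).$$
The first equality follows from \eqref{constants}, since $D_{w_j}^{m_j}$ is unchanged when the polynomial $cp_{ij}$ of degree $<m_j$ is added to its argument. The second follows from \eqref{Xformula} and Lemma \ref{shift}. As $E(0)=0$, induction on the degree gives $E=0$ on $\HP$. By Lemma \ref{density}, \eqref{norm} holds on all of $\HH(B)$ and $\HP$ is dense. Hence $\HE$ is dense in the finite dimensional space $\ran\Delta^{1/2}=\ran\Delta$, and $\sum_jn_j=\dim\HE=\rank\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, part \textup{(c)}]
By Lemmas \ref{space} and \ref{density} we have $\HH(B)=\bigcap_j\HD_{w_j}^{m_j}=\HP+pH^2$, and the norms are equivalent.

Let $f=r+pg$ with $r\in\HP$ and $g\in H^2$. Then $f\perp\HN$ if and only if $\Delta(hf)=0$ for all $h\in\HP$. By \eqref{Delta} this says that $\rho_j(hp_{ij}r)=0$ for all $h$, $i$, and $j$. Letting $h$ run through the powers of $z-w_j$, we see that this holds exactly when $(z-w_j)^{m_j}$ divides $p_{ij}r$ for all $i$ and $j$. By \eqref{reduced} that means that $p$ divides $r$. Thus $\HN^\perp=pH^2$ and $\HP\cap\HN^\perp=p\HP$. Consequently $A$ is similar to multiplication by $z$ on $\HH(B)/\HN^\perp\cong\HP/p\HP$, and the characteristic polynomial of that operator is $p$.

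Finally, let $a=p/q$. This function is outer and $a(0)>0$. By \eqref{Qp} the map $g\mapsto ag$ is an isometry of $H^2$ onto $pH^2=\HN^\perp$, so $\{z^na\}_{n\ge0}$ is an orthonormal basis of $\HN^\perp$. If $f_1,\dots,f_d$ is an orthonormal basis of $\HN$, then
$$1-|B(z)|^2=(1-|z|^2)K^B_z(z)=|a(z)|^2+(1-|z|^2)\sum_{s=1}^d|f_s(z)|^2.$$
The functions $f_s\in H^2$ have finite radial limits a.e. Hence $1-|B|^2=|a|^2$ a.e.\ on $\T$, and $a$ is the mate of $B$.
\end{proof}

\section{Scalar Schur functions}\label{SecScalar}

Now let $B=b$ be a non-extreme point of the unit ball of $H^\infty$ with $b(0)=0$. Here we use two further standard facts. First, $b$ has a mate $a$, $T$ is bounded, and $\rank\Delta\le1$, see \cite{Sa94,GL23}. Second, for $f\in\HH(b)$ there is a unique $f^+\in H^2$ with $T_b^*f=T_a^*f^+$, and $\|f\|^2_{\HH(b)}=\|f\|_{H^2}^2+\|f^+\|^2_{H^2}$, see \cite[IV-1]{Sa94}. The symbol $T_u$ stands for multiplication by $u$ on $H^2$. For a polynomial $v$ of degree $\le m$ we put $\tilde v(z)=z^m\overline{v(1/\overline z)}$.

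\begin{corollary}[{\cite[Theorem 1.1]{LGR}}]
For $m\in\N$ the operator $T=(M_z,\HH(b))$ is never a strict $(2m+1)$-isometry, and the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $T$ is a strict $2m$-isometry,
\item[(ii)] $b$ is rational of degree $m$, and the only zero of $a$ is a point $w\in\T$, of multiplicity $m$,
\item[(iii)] $\|f\|^2_{\HH(b)}=\|f\|^2_{H^2}+D_w^m(vf)$ on $\HH(b)$, for some $w\in\T$ and $v\in\HP$ with $\deg v<m$ and $v(w)\ne0$.
\end{enumerate}
In that case $\HH(b)=\HD_w^m$ with equivalent norms, and $v$ can be chosen so that $b=\tilde v/q$ and $a=(z-w)^m/q$, where $\deg q\le m$ and $|q|^2=|v|^2+|z-w|^{2m}$ on $\T$.
\end{corollary}

\begin{proof}
The first claim was proved in Section \ref{SecProof}. Since $\rank\Delta\le1$, Theorem \ref{main} shows that a non-isometric $T$ is a $2m$-isometry if and only if (iii) holds with some $m_1\le m$ in place of $m$, and that then $m_1=\dim\HN$. Together with the first claim this gives (i) $\Leftrightarrow$ (iii).

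For the rest we follow the computation in \cite[Theorem 9.4]{LGR}. Given $w$ and $v$ as in (iii), define $q$ as in Theorem \ref{main}(c) and put $b_v=\tilde v/q$. Then $b_v(0)=0$, and $b_v$ has the mate $(z-w)^m/q$. After applying $T_q^*$, the equation for $f^+$ in $\HH(b_v)$ reads $L^m\big(vf-(1-\overline wz)^mf^+\big)=0$. Hence $\|f^+\|_{H^2}^2=D_w^m(vf)$, so $b_v$ satisfies (iii). If $b$ does too, then $\HH(b)=\HD_w^m=\HH(b_v)$ by Theorem \ref{main}(c). The norms of $\HH(b)$ and $\HH(b_v)$ agree, hence so do their kernels, and $b$ is a unimodular multiple of $b_v$. The constant can be absorbed into $v$.

It remains to see that (ii) describes exactly the functions $b_v$. If $b=s/q_1$ is in lowest terms and has degree $d$, then by the Fej\'er-Riesz theorem $a=t/q_1$ with $\deg t\le d$. So $b_v$ cannot have degree $<m$, and it satisfies (ii). Conversely, under (ii) we can rescale $s$, $t$, and $q_1$ so that $t=(z-w)^m$. Then $s(0)=0$ and $|s(w)|=|q_1(w)|\ne0$, and hence $b=b_v$ with $v=\tilde s$.
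\end{proof}

\end{document}
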